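\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\B}{\mathbb B_n}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathscr M}
\newcommand{\bb}{\mathbf b}

\begin{document}

\title[Elementary proofs of absolute summability criteria]{Elementary Proofs of Absolute Summability Criteria for Diagonal Operators, Carleson Embeddings and Hankel Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, He, Wang and Zeng recently completed Garling's classification of the $r$-summing diagonal operators from $\ell^p$ to $\ell^q$, and applied it to Bergman spaces. We give short proofs of their results.

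In Part I, we prove the whole classification, for $1\le p,q\le\infty$ and $1\le r<\infty$, from H\"older's inequality and an elementary product estimate. Garling's theorem, Rosenthal's inequality and interpolation theory are not used.

In Part II, we deduce the criterion for Carleson embeddings from the sub-mean value inequality, without Pietsch's domination theorem.

In Part III, we deduce the criteria for big and little Hankel operators. One integration by parts replaces the decomposition of the symbol and the $\bar\partial$-estimates.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background on absolutely summing operators}
Let $1\le r<\infty$. An operator $T:X\to Y$ between Banach spaces is \emph{$r$-summing}, written $T\in\Pi_r(X,Y)$, if
\[
\Big(\sum_i\|Tx_i\|^r\Big)^{1/r}\le C\sup_{\|x^*\|\le1}\Big(\sum_i|x^*(x_i)|^r\Big)^{1/r}
\]
for all finite families $\{x_i\}\subset X$. The best constant is $\pi_r(T)$, and we put $\pi_r(T)=\infty$ if there is none. We refer to \cite{DJT,Pi} for the general theory. The four theorems below are those of Fan, He, Wang and Zeng \cite{FHWZ}. Our contribution is their proofs.

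\subsection{Part I: Diagonal operators}
Let $\M_\bb x:=\{b_jx_j\}$. Garling \cite{Ga} determined when $\M_\bb\in\Pi_r(\ell^p,\ell^q)$, except in the range
\[
E:=\{(p,q,r):\ 2<p'<r,\ 2<q<r\},\qquad 1/p+1/p'=1,
\]
which was settled in \cite{FHWZ}. Closely related earlier work concerns the growth of $\pi_r$ for the identity maps $\ell^p_N\to\ell^q_N$; see \cite{CMP,GPP} and \cite[\S22.4]{Pi}.

\begin{definition}\label{def:kappa}
Put $u:=p'$ and $m:=\min\{u,2\}$. If $r<q=u<2$, let $\kappa:=q^-$. This symbol refers to the Luxemburg norm of a fixed Young function $\Psi_q$ that equals $t^q(1+\log(1/t))$ near $0$. In all other cases, $\kappa\in[1,\infty]$ is given by
\[
\begin{cases}
\frac1\kappa=\frac1u+\frac1q-\frac1m, & q\le m,\\[1mm]
\kappa=\max\{u,\min\{q,r\}\}, & q>m,\ (p,q,r)\notin E,\\[1mm]
\frac1\kappa=\frac\vartheta u+\frac{1-\vartheta}r,\quad\text{where }\ \frac1q=\frac\vartheta2+\frac{1-\vartheta}r, & (p,q,r)\in E.
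\end{cases}
\]
\end{definition}

This is the index of \cite{FHWZ}. In the list of \cite[Definition 1.2]{FHWZ}, line 4 is $q^-$, lines 1, 3, 5 form our first case, and lines 2, 6, 7, 8 form our second. The main theorem, on which the others rest, is the following.

\begin{theorem}[{\cite[Theorem 1.4]{FHWZ}}]\label{thm:diag}
Let $1\le p,q\le\infty$ and $1\le r<\infty$. Then $\M_\bb\in\Pi_r(\ell^p,\ell^q)$ if and only if $\bb\in\ell^\kappa$, and $\pi_r(\M_\bb)\simeq\|\bb\|_{\ell^\kappa}$.
\end{theorem}

\subsection{Part II: Carleson embedding operators}
Let $\B$ be the unit ball of $\mathbb C^n$, $v$ its normalized volume, and $\varrho(z):=1-|z|^2$. For $\alpha>-1$, let $dv_\alpha:=c_\alpha\varrho^\alpha dv$ have mass one, and let $A^p_\alpha$ consist of the holomorphic functions in $L^p(dv_\alpha)$, with norm $\|\cdot\|_{p,\alpha}$. Put $d\lambda:=\varrho^{-n-1}dv$, and let $B(z,R)$ denote a ball in the Bergman metric $d$. A sequence $\{a_k\}$ is a \emph{$\delta$-lattice} if the balls $B(a_k,\delta)$ cover $\B$ and the balls $B(a_k,\delta/4)$ are disjoint.

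In Parts II and III we assume $1\le p,q,r<\infty$, $\alpha,\beta>-1$ and $0<\delta\le1$. The $\delta$-lattice $\{a_k\}$ is arbitrary, and
\[
\sigma:=\frac{n+1+\alpha}p,\qquad \gamma:=\frac{n+1+\beta}q-\sigma .
\]
Each equivalence $\simeq$ includes the assertion that one side is finite exactly when the other is. The next result extends the case $n=1$, $p=q>1$ of \cite{HJLL}.

\begin{theorem}[{\cite[Theorem 1.8]{FHWZ}}]\label{thm:carleson}
Let $\mu$ be a positive Borel measure on $\B$, let $J_\mu:A^p_\alpha\to L^q(d\mu)$ be the inclusion, and put $\hat\mu_\delta(z):=\mu(B(z,\delta))^{1/q}v_\alpha(B(z,\delta))^{-1/p}$. Then
\[
\pi_r(J_\mu)\simeq\|\hat\mu_\delta\|_{L^\kappa(d\lambda)}\simeq\|\{\hat\mu_\delta(a_k)\}\|_{\ell^\kappa}.
\]
\end{theorem}

\subsection{Part III: Hankel operators}
Let $K(z,w):=(1-\langle z,w\rangle)^{-n-1-\beta}$ and $P_\beta F(z):=\int K(z,w)F(w)\,dv_\beta(w)$. For $f\in L^1(dv_\beta)$, the big and little Hankel operators are defined on the dense subspace $H^\infty$ of $A^p_\alpha$ by
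\[
H^\beta_fg:=fg-P_\beta(fg),\qquad h^\beta_{\bar f}\,g:=\overline{P_\beta(f\bar g)}.
\]
We regard them as operators from $A^p_\alpha$ to $L^q(dv_\beta)$. Following Luecking \cite{Lu}, set
\[
G_{q,R}(f)(z):=\inf_h\Big(\frac1{v(B(z,R))}\int_{B(z,R)}|f-h|^q\,dv\Big)^{1/q},
\]
where $h$ runs over the holomorphic functions on $B(z,R)$.

\begin{theorem}[{\cite[Theorems 1.12 and 6.4]{FHWZ}}]\label{thm:big}
If $q>1$ and $f\in L^1(dv_\beta)$, then
\[
\pi_r(H^\beta_f)\simeq\|\varrho^\gamma G_{q,\delta}(f)\|_{L^\kappa(d\lambda)}\simeq\|\{\varrho(a_k)^\gamma G_{q,4\delta}(f)(a_k)\}\|_{\ell^\kappa}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.15]{FHWZ}}]\label{thm:little}
Let $q>1$, $f\in L^1(dv_\beta)$ and $s>n+(\alpha+1)/p$. Put
\[
V(z):=\frac{c_{\beta+s}}{c_\beta}\,\varrho(z)^s\int_{\B}\frac{f(w)\,dv_\beta(w)}{(1-\langle z,w\rangle)^{n+1+\beta+s}}.
\]
Then
\[
\pi_r(h^\beta_{\bar f})\simeq\|\varrho^\gamma V\|_{L^\kappa(d\lambda)}\simeq\sup_{\{a_k\}}\|\{\varrho(a_k)^\gamma V(a_k)\}\|_{\ell^\kappa},
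\]
with the supremum over all $\delta$-lattices. It is finite as soon as each of its terms is finite.
\end{theorem}

\subsection{Difficulties and strategies}
The proof of Theorem \ref{thm:diag} in \cite{FHWZ} uses bilinear complex interpolation and Rosenthal's inequality on $E$. Outside $E$ it quotes Garling's theorem, and obtains the norm estimates from the closed graph and inverse mapping theorems. We need none of these results.

\begin{itemize}
\item For sufficiency, we dominate $\|\M_\bb x\|$, for each fixed $x$, by two model operators. The models are the endpoint cases of \cite{FHWZ}, and on $E$ the domination is just H\"older's inequality.

\item For necessity, we view $\sum Z_j$ as the linear term of $\prod(1+Z_j)$, whose moments factor. This gives a short lemma that serves on $E$, in the Orlicz case and in Garling's other cases. Bounding moments by $\prod\E|1+Z_j|^r$ is Lata\l a's idea \cite{La}, and extracting a homogeneous term by rotation is classical. The sparse test vector on $E$ is that of \cite{FHWZ}. When $u,q<2$, Pareto variables take the traditional place of stable ones; compare \cite{GLSW}.

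\item On Bergman spaces, an average of sampling operators replaces the block-diagonal principle and the local factorizations of \cite{FHWZ}. The converse uses the diagonal averaging of \cite{To,LR}, as in \cite[Proposition 4.4]{FHWZ}.

\item For big Hankel operators, \cite{FHWZ} quotes a decomposition of the symbol and $\bar\partial$-estimates. We prove a pointwise bound for $F-P_\beta F$ instead. It is in the spirit of Charpentier's formula \cite{Ch}, but no derivative falls on $F$.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects standard facts. Section \ref{sec:diag} proves Theorem \ref{thm:diag}, and depends only on Subsections \ref{sub:not} and \ref{sub:sum}. Section \ref{sec:transfer} transfers that theorem to Bergman spaces. Sections \ref{sec:carleson}--\ref{sec:little} prove the other three theorems.

\section{Preliminaries}\label{sec:prelim}

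\subsection{Notation}\label{sub:not}
Implicit constants depend only on the fixed parameters, and never on the choice of a lattice. We write $\|\cdot\|_t$ for the $\ell^t$ norm. Products and powers of sequences are taken coordinatewise. The variables $\zeta_j$ are independent, uniform on the unit circle, and independent of all other random variables. Scalars are complex. The real version of Theorem \ref{thm:diag} follows by taking real and imaginary parts.

\subsection{Absolutely summing operators}\label{sub:sum}
We use the inequalities $\pi_r(UTS)\le\|U\|\pi_r(T)\|S\|$ and $\|T\|\le\pi_r(T)\le\pi_t(T)$ for $1\le t\le r$; see \cite[Chapter 2]{DJT}. If $Z$ is a random vector with finite $r$-th moment in a finite-dimensional space, then
\begin{equation}\label{eq:random}
\E\|TZ\|^r\le\pi_r(T)^r\sup_{\|x^*\|\le1}\E|x^*(Z)|^r .
\end{equation}
This is the definition when $Z$ is simple, and follows by approximation in general. Minkowski's integral inequality shows that, for operators $T,T_\omega$ with a common domain and a finite measure $\nu$ on $\Omega$,
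\begin{equation}\label{eq:dom}
\|Tx\|\le\int_\Omega\|T_\omega x\|\,d\nu(\omega)\ \text{ for all }x
\quad\Longrightarrow\quad
\pi_r(T)\le\nu(\Omega)\sup_\omega\pi_r(T_\omega).
\end{equation}

\subsection{Standard estimates}
The following facts are in \cite[Chapters 1 and 2]{Zh1}. The involution $\varphi_z$ of $\B$ exchanging $0$ and $z$ preserves $d$ and $\lambda$. Fix $R>0$. For $d(z,w)\le R$ and $a\in\B$,
\begin{equation}\label{eq:geom}
\varrho(z)\simeq\varrho(w),\qquad |1-\langle a,z\rangle|\simeq|1-\langle a,w\rangle|,\qquad v_\alpha(B(z,R))\simeq\varrho(z)^{n+1+\alpha}.
\end{equation}
If $g$ or $\bar g$ is holomorphic on $B(z,R)$ and $1\le t<\infty$, then
\begin{equation}\label{eq:submean}
|g(z)|^t\lesssim\int_{B(z,R)}|g|^t\,d\lambda .
\end{equation}
Lattices exist, and the balls $B(a_k,R)$ have bounded overlap. Finally, let $P^+_\beta$ be defined like $P_\beta$, with $|K|$ in place of $K$. By the Forelli--Rudin theorem \cite[Theorem 2.10]{Zh1}, for all $\alpha,\beta>-1$ and $1\le t<\infty$,
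\begin{equation}\label{eq:FR}
P^+_\beta\text{ is bounded on }L^t(dv_\alpha)\text{ if }t(\beta+1)>\alpha+1 .
\end{equation}

\begin{lemma}\label{lem:disc}
For $b_k\ge0$ and measurable $F\ge0$,
\[
\Big\|\sum_kb_k\chi_{B(a_k,R)}\Big\|_{L^\kappa(d\lambda)}\lesssim\|\bb\|_\kappa,\qquad
\Big\|\Big\{\int_{B(a_k,R)}F\,d\lambda\Big\}\Big\|_\kappa\lesssim\|F\|_{L^\kappa(d\lambda)} .
\]
\end{lemma}
\begin{proof}
Write $\chi_k:=\chi_{B(a_k,R)}$, and let $C$ bound both $\sum_k\chi_k$ and $\int\chi_k\,d\lambda$. The case $\kappa=\infty$ is clear. Otherwise, let $\Phi$ be $t^\kappa$ or $\Psi_q$. Jensen's inequality and $\Phi(0)=0$ give
\[
\int\Phi\Big(\frac1C\sum_kb_k\chi_k\Big)d\lambda\le\sum_k\Phi(b_k),\qquad
\sum_k\Phi\Big(\frac1C\int F\chi_k\,d\lambda\Big)\le\int\Phi(F)\,d\lambda .
\]
Both claims follow by homogeneity.
\end{proof}

\subsection{Test functions}
Fix $s>n+(\alpha+1)/p$ and put $g_z(w):=\varrho(z)^{s-\sigma}(1-\langle w,z\rangle)^{-s}$. This function belongs to $H^\infty$, has no zeros, and satisfies $|g_z|\simeq\varrho(z)^{-\sigma}$ on $B(z,R)$. For any points $z_k\in B(a_k,\delta)$ and finitely supported $x$,
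\begin{equation}\label{eq:synth}
\Big\|\sum_kx_kg_{z_k}\Big\|_{p,\alpha}\lesssim\|x\|_p .
\end{equation}
Indeed, let $F:=\sum|x_k|\varrho(a_k)^{-\sigma}\chi_{B(a_k,\delta/4)}$. By \eqref{eq:geom}, $\|F\|_{p,\alpha}\simeq\|x\|_p$ and $\sum|x_kg_{z_k}|\simeq P^+_{s-n-1}F$, so \eqref{eq:FR} applies.

\section{Absolutely summing diagonal operators}\label{sec:diag}

Both $\pi_r(\M_\bb)$ and $\|\bb\|_\kappa$ are the suprema of their values on finite truncations of $\bb$. Both depend only on the nonzero $|b_j|$. We may therefore work with $\M_\bb:\ell^p_N\to\ell^q_N$ and $b_1,\dots,b_N>0$, provided that the constants do not depend on $N$. The dual of $\ell^p_N$ is $\ell^u_N$.

\subsection{Two basic estimates}

\begin{lemma}\label{lem:upper}
We have $\pi_r(\M_\bb)\le\|\bb\|_{\min\{q,r\}}$. If $q\ge2$, then also $\pi_r(\M_\bb)\le\sqrt2\,\|\bb\|_u$.
\end{lemma}
\begin{proof}
Let $t:=\min\{q,r\}$. Then $\sum_i\|\bb x^{(i)}\|_q^t\le\sum_jb_j^t\sum_i|x^{(i)}_j|^t$. Coordinate functionals have norm one, so $\pi_r(\M_\bb)\le\pi_t(\M_\bb)\le\|\bb\|_t$.

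Next let $L(x):=\sum\zeta_jb_jx_j$, a random functional of norm $\|\bb\|_u$. We have $\E|L(x)|^2=\|\bb x\|_2^2$ and $\E|L(x)|^4\le2\|\bb x\|_2^4$. H\"older's inequality then gives Khintchine's bound $\|\bb x\|_2\le\sqrt2\,\E|L(x)|$. Now apply \eqref{eq:dom}.
\end{proof}

Put $\phi(t):=t^2$ for $0\le t\le1$ and $\phi(t):=t^r$ for $t\ge1$.

\begin{lemma}\label{lem:lower}
Let $X=\{X_j\}$ have independent nonnegative coordinates. Suppose that $\sum_j\E\phi(|y_j|X_j)\le A$ whenever $\|y\|_u\le1$. Then
\[
\E\|\bb X\|_q^r\le e^{C_rA}\,\pi_r(\M_\bb)^r .
\]
\end{lemma}
\begin{proof}
The function $t\mapsto\E|1+t\zeta_1|^r$ is even and smooth on $(-1,1)$, and is at most $(1+|t|)^r$ everywhere. Hence $\E|1+t\zeta_1|^r\le1+C_r\phi(t)$ for $t\ge0$. Let $Z_j:=\zeta_jX_j$ and $\|y\|_u\le1$. Observe that
\[
\sum_jy_jZ_j=\frac1{2\pi}\int_0^{2\pi}e^{-i\tau}\prod_j\big(1+e^{i\tau}y_jZ_j\big)\,d\tau .
\]
Since $e^{i\tau}Z$ has the same law as $Z$, Jensen's inequality and independence give
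\[
\E\Big|\sum_jy_jZ_j\Big|^r\le\prod_j\E|1+y_jZ_j|^r\le\prod_j\big(1+C_r\E\phi(|y_j|X_j)\big)\le e^{C_rA}.
\]
The lemma follows from \eqref{eq:random}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:diag} in the exceptional range}
Let $(p,q,r)\in E$. Normalize $\|\bb\|_\kappa=1$ and put $w:=\bb^\kappa$, so that $\sum w_j=1$.

\emph{(Sufficiency.)} Since $\bb=w^{\vartheta/u}w^{(1-\vartheta)/r}$, H\"older's inequality gives
\[
\|\bb x\|_q\le\|w^{1/u}x\|_2^{\vartheta}\,\|w^{1/r}x\|_r^{1-\vartheta}\le\|w^{1/u}x\|_2+\|w^{1/r}x\|_r .
\]
By \eqref{eq:dom} and Lemma \ref{lem:upper}, $\pi_r(\M_\bb)\le\sqrt2+1$.

\emph{(Necessity.)} Put $\eta:=(\frac12-\frac1u)/(\frac12-\frac1r)>0$, so that $\eta(\frac1q-\frac1r)=\vartheta(\frac12-\frac1u)=\frac1q-\frac1\kappa$. Let the $X_j$ be independent, equal to $w_j^{-\eta/r}$ with probability $w_j^\eta$, and equal to $0$ otherwise. Then
\[
\E X_j^2=w_j^{1-2/u},\qquad \E X_j^r=1,\qquad \E X_j^q=w_j^{1-q/\kappa}.
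\]
For $\|y\|_u\le1$, H\"older's inequality and $2<u<r$ give
\[
\sum_j\E\phi(|y_j|X_j)\le\sum_j|y_j|^2w_j^{1-2/u}+\sum_j|y_j|^r\le2 .
\]
Since $q<r$, Lemma \ref{lem:lower} yields $1=\sum w_j=\E\|\bb X\|_q^q\lesssim\pi_r(\M_\bb)^q$. \qed

\subsection{Proof of Theorem \ref{thm:diag} in Garling's range}
This subsection proves the part that \cite{FHWZ} takes from \cite{Ga}.

\begin{lemma}\label{lem:pareto}
Let $u,q<2$. If $u\ne q$, then $\pi_r(\M_\bb)\lesssim\|\bb\|_{\min\{u,q\}}$. If $r<q=u$, then $\pi_r(\M_\bb)\simeq\|\bb\|_{q^-}$.
\end{lemma}
\begin{proof}
Normalize the norm on the right to be $1$. Let the $\theta_j$ be independent, with $\PP(\theta_j>t)=t^{-q}$ for $t\ge1$. Put $\Lambda(t):=\E\min\{1,(t\theta_1)^u\}$. Then $\Lambda(t)=1$ for $t\ge1$, and
\[
\Lambda(t)=t^q+qt^u\int_1^{1/t}\tau^{u-q-1}\,d\tau,\qquad 0<t\le1 .
\]
Thus $\Lambda(t)\lesssim t^{\min\{u,q\}}$ if $u\ne q$, while $\Lambda\simeq\Psi_q$ on bounded intervals if $u=q$. In both cases convexity gives $\sum\Lambda(\varepsilon b_j)\lesssim\varepsilon$ for $0<\varepsilon\le1$. Fix $\varepsilon$, independent of $\bb$, so that this sum is at most $1/2$.

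\emph{(Upper estimates.)} The event $\Omega:=\{\|\varepsilon\bb\theta\|_u\le1\}$ fails with probability at most $\E\min\{1,\|\varepsilon\bb\theta\|_u^u\}\le\sum\Lambda(\varepsilon b_j)\le1/2$. If $\|\bb x\|_q=1$, then
\[
\PP(\|\bb\theta x\|_2\le1)\le\prod_j\PP(|b_jx_j|\theta_j\le1)=\prod_j(1-|b_jx_j|^q)\le1/e .
\]
Hence $(\frac12-\frac1e)\|\bb x\|_q\le\E[\chi_\Omega\|\bb\theta x\|_2]$ for all $x$. On $\Omega$, Lemma \ref{lem:upper} gives $\pi_r(\M_{\bb\theta}:\ell^p_N\to\ell^2_N)\le\sqrt2/\varepsilon$. So $\pi_r(\M_\bb)\lesssim1$ by \eqref{eq:dom}.

\emph{(Lower estimate.)} Let $r<q=u$. Lemma \ref{lem:lower} applies to $X=\theta$, because
\[
\E\phi(t\theta_1)\le qt^q\int_0^\infty\phi(\tau)\tau^{-q-1}\,d\tau
\]
and the integral converges for $r<q<2$. Use $t\ge1-e^{-t^q}$, independence, and $e^{-t}\le1-\frac12\min\{1,t\}$ to obtain
\[
\pi_r(\M_\bb)\gtrsim\E\|\bb\theta\|_q\ge1-\prod_j\E e^{-(b_j\theta_j)^q}\ge1-\exp\Big(-\frac12\sum_j\Lambda(b_j)\Big).
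\]
The right side is bounded below, since $\sum\Lambda(b_j)\simeq\sum\Psi_q(b_j)=1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:diag}]
Let $(p,q,r)\notin E$. Lemma \ref{lem:pareto} covers $\kappa=q^-$. If $\kappa=\infty$, then $u=\infty$ and $q\ge2$, so $\|\bb\|_\infty\le\|\M_\bb\|\le\pi_r(\M_\bb)\le\sqrt2\|\bb\|_\infty$ by Lemma \ref{lem:upper}. Otherwise, normalize $\|\bb\|_\kappa=1$ and put $w:=\bb^\kappa$.

\textbf{Case 1: $q\le m$.} If $u\ge2$, then $\bb=w^{1/q-1/2}w^{1/u}$, so $\|\bb x\|_q\le\|w^{1/u}x\|_2$, and Lemma \ref{lem:upper} gives the upper estimate. If $u<2$, then $\kappa=q$. The upper estimate comes from Lemma \ref{lem:pareto} when $q<u$, and from Lemma \ref{lem:upper} when $q=u\le r$.

For the lower estimate, apply Lemma \ref{lem:lower} to the constant vector $X:=w^{1/m-1/u}$. Here $\|yX\|_2\le\|yX\|_m\le\|y\|_u$, so we can take $A=1$, and $\|\bb X\|_q=\|w^{1/q}\|_q=1$.

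\textbf{Case 2: $q>m$.} We have $\pi_r(\M_\bb)\le\|\bb\|_{\min\{q,r\}}$. We also have $\pi_r(\M_\bb)\lesssim\|\bb\|_u$, by Lemma \ref{lem:upper} if $q\ge2$ and by Lemma \ref{lem:pareto} if $u<q<2$. Since $\kappa$ is one of these two exponents, the upper estimate follows.

If $r\le\max\{u,q\}$, then $\kappa=\max\{u,r\}$. Testing on the unit vectors gives $\|\bb\|_\kappa\le\pi_\kappa(\M_\bb)\le\pi_r(\M_\bb)$. If $r>\max\{u,q\}$, then $u\le2$ because we are outside $E$, and so $\kappa=q$. Lemma \ref{lem:lower} with all $X_j=1$ gives $\|\bb\|_q\lesssim\pi_r(\M_\bb)$.
\end{proof}

\section{Two general principles for absolutely summing operators}\label{sec:transfer}

\subsection{The sufficiency direction}

\begin{proposition}\label{prop:suff}
Let $\bb\in\ell^\kappa$ and $R>0$, and put
\[
\mathcal N(g):=\Big\|\Big\{b_k\varrho(a_k)^\sigma\sup_{B(a_k,R)}|g|\Big\}\Big\|_q .
\]
Then $\mathcal N$ is a continuous seminorm on $A^p_\alpha$. If a linear map $T$ into a Banach space satisfies $\|Tg\|\lesssim\mathcal N(g)$ on a dense subspace, then it extends to $A^p_\alpha$ with $\pi_r(T)\lesssim\|\bb\|_\kappa$.
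\end{proposition}
\begin{proof}
For $w\in B(0,2R)$, let $S_wg:=\{\varrho(a_k)^\sigma g(\varphi_{a_k}(w))\}_k$. By \eqref{eq:geom} and \eqref{eq:submean}, $|(S_wg)_k|^p\lesssim\int_{B(a_k,3R)}|g|^p\,dv_\alpha$. So the maps $S_w:A^p_\alpha\to\ell^p$ are uniformly bounded, and Theorem \ref{thm:diag} gives $\pi_r(\M_\bb S_w)\lesssim\|\bb\|_\kappa$. By \eqref{eq:submean} again,
\[
\sup_{B(a_k,R)}|g|\lesssim\int_{B(a_k,2R)}|g|\,d\lambda=\int_{B(0,2R)}|g(\varphi_{a_k}(w))|\,d\lambda(w).
\]
Minkowski's inequality now gives $\mathcal N(g)\lesssim\int_{B(0,2R)}\|\M_\bb S_wg\|_q\,d\lambda(w)$. This proves continuity, and \eqref{eq:dom} completes the proof.
\end{proof}

\subsection{The necessity direction}

\begin{proposition}\label{prop:nec}
Let $T\in\Pi_r(A^p_\alpha,L^q(d\mu))$ and $R>0$. Let $F\ge0$ be measurable, with $F(z)\lesssim\|Tg_z\|_{L^q(B(z,R),d\mu)}$ for all $z$. Then
\[
\|F\|_{L^\kappa(d\lambda)}+\|\{F(a_k)\}\|_\kappa\lesssim\pi_r(T).
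\]
\end{proposition}
\begin{proof}
Pick any $z_k\in B(a_k,\delta)$ for $k\le N$, and put $b_k:=\|Tg_{z_k}\|_{L^q(B(z_k,R),d\mu)}$. Choose $\psi_k$ in the unit ball of $L^{q'}(d\mu)$, vanishing off $B(z_k,R)$, with $\int\psi_k\,Tg_{z_k}\,d\mu=b_k$. Define $S:\ell^p_N\to A^p_\alpha$ and $U:L^q(d\mu)\to\ell^q_N$ by
\[
Sx:=\sum_kx_kg_{z_k},\qquad Uh:=\Big\{\int\psi_kh\,d\mu\Big\}_k .
\]
Then $\|S\|\lesssim1$ by \eqref{eq:synth}, and $\|U\|\lesssim1$ by bounded overlap. The matrix $UTS$ has diagonal $\bb$, so $\M_\bb=\E[\M_{\bar\zeta}\,UTS\,\M_\zeta]$. Theorem \ref{thm:diag} and \eqref{eq:dom} give $\|\bb\|_\kappa\lesssim\pi_r(T)$.

Taking the supremum over the $z_k$ and over $N$, we find that $F_k:=\sup_{B(a_k,\delta)}F$ satisfies $\|\{F_k\}\|_\kappa\lesssim\pi_r(T)$. Since $F(a_k)\le F_k$ and $F\le\sum F_k\chi_{B(a_k,\delta)}$, Lemma \ref{lem:disc} finishes the proof.
\end{proof}

\section{Absolutely summing Carleson embeddings}\label{sec:carleson}

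\begin{proof}[Proof of Theorem \ref{thm:carleson}]
\emph{(Sufficiency.)} We have
\[
\int|g|^q\,d\mu\le\sum_k\mu(B(a_k,\delta))\sup_{B(a_k,\delta)}|g|^q .
\]
Hence $\pi_r(J_\mu)\lesssim\|\{\hat\mu_\delta(a_k)\}\|_\kappa$ by Proposition \ref{prop:suff}. Apply this to a $\delta/2$-lattice $\{a_k'\}$. Since $\hat\mu_{\delta/2}(a_k')\lesssim\hat\mu_\delta$ on $B(a_k',\delta/2)$, Lemma \ref{lem:disc} gives $\pi_r(J_\mu)\lesssim\|\hat\mu_\delta\|_{L^\kappa(d\lambda)}$.

\emph{(Necessity.)} We have $\hat\mu_\delta(z)\simeq\|g_z\|_{L^q(B(z,\delta),d\mu)}$, so Proposition \ref{prop:nec} gives both reverse estimates.
\end{proof}

\section{Absolutely summing Hankel operators}\label{sec:big}

\begin{lemma}\label{lem:pointwise}
Let $F\in L^1(dv_\beta)$, let $h_k$ be holomorphic on $B_k:=B(a_k,2\delta)$, and put $D:=\sum_k|F-h_k|\chi_{B_k}$. Then
\[
|F-P_\beta F|\lesssim D+P^+_\beta D\qquad\text{on }\B .
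\]
\end{lemma}
\begin{proof}
\textbf{Step 1: the origin.} We claim that
\begin{equation}\label{eq:origin}
\Big|F(0)-\int F\,dv_\beta\Big|\lesssim D(0)+\int D\,dv_\beta .
\end{equation}
Fix a smooth function $\omega$ of $|\xi|^2$, compactly supported in $B(0,\delta)$, with $\int\omega\,dv_\beta=1$. Some $B_k$ contains $B(0,\delta)$, and for this $k$ the mean value property gives $\int h_k\omega\,dv_\beta=h_k(0)$. Subtracting $h_k$ from $F$, we see that $|F(0)-\int F\omega\,dv_\beta|$ is bounded as in \eqref{eq:origin}. It remains to estimate $\int F(1-\omega)\,dv_\beta$.

Write $(1-\omega)\,dv_\beta=\psi(|\xi|^2)\,dv$. Then $|\psi(t)|\lesssim(1-t)^\beta$ and $\int_0^1x^{n-1}\psi(x)\,dx=0$. Define
\[
\Theta(t):=\int_0^1x^{n-1}\psi(tx)\,dx=-t^{-n}\int_t^1x^{n-1}\psi(x)\,dx .
\]
This function is smooth on $[0,1)$, with $n\Theta+t\Theta'=\psi$ and $|\Theta(t)|\lesssim(1-t)^{\beta+1}$.

Fix $\tau\in C_c^\infty(B(0,2\delta))$ with $0\le\tau\le1$ and $\tau=1$ on $B(0,\delta)$. The functions $\tau_k:=\tau\circ\varphi_{a_k}/\sum_l\tau\circ\varphi_{a_l}\in C_c^\infty(B_k)$ form a partition of unity. Cauchy's estimate for the bounded maps $\varphi_{a_l}$, with bounded overlap, gives $|\nabla\tau_k|\lesssim1/\varrho$. Put
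\[
\psi_k(\xi):=\sum_{j=1}^n\frac{\partial}{\partial\bar\xi_j}\Big(\tau_k(\xi)\,\bar\xi_j\,\Theta(|\xi|^2)\Big).
\]
Then $\sum_k\psi_k(\xi)=\psi(|\xi|^2)$ and $|\psi_k|\lesssim\varrho^\beta\chi_{B_k}$. Since $h_k$ is holomorphic, integration by parts gives $\int h_k\psi_k\,dv=0$. By dominated convergence,
\[
\Big|\int F(1-\omega)\,dv_\beta\Big|=\Big|\sum_k\int(F-h_k)\psi_k\,dv\Big|\lesssim\int D\,dv_\beta .
\]
This proves \eqref{eq:origin}, with a constant independent of the lattice.

\textbf{Step 2: an arbitrary point $z$.} Put $U_zF(\xi):=F(\varphi_z(\xi))K(\xi,z)$. Under the substitution $w=\varphi_z(\xi)$ we have
\[
1-\langle z,w\rangle=\frac{\varrho(z)}{1-\langle z,\xi\rangle},\qquad
dv_\beta(w)=\varrho(z)^{n+1+\beta}|K(\xi,z)|^2\,dv_\beta(\xi).
\]
Hence $K(z,w)\,dv_\beta(w)=K(\xi,z)\,dv_\beta(\xi)$. It follows that $\int U_zF\,dv_\beta=P_\beta F(z)$ and $\int|U_zD|\,dv_\beta=P^+_\beta D(z)$. Also $U_zF(0)=F(z)$ and $U_zD(0)=D(z)$. Apply \eqref{eq:origin} to $U_zF$, the $\delta$-lattice $\{\varphi_z(a_k)\}$ and the holomorphic functions $U_zh_k$. The corresponding error function is $|U_zD|$, and the lemma follows.
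\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}]
Write $F_R:=\varrho^\gamma G_{q,R}(f)$. By Montel's theorem and Fatou's lemma, the infimum defining $G_{q,R}(f)$ is attained, and $F_R$ is lower semicontinuous. For fixed radii, \eqref{eq:geom} shows that
\begin{equation}\label{eq:mono}
F_R(z)\lesssim F_{R'}(w)\quad\text{whenever }B(z,R)\subset B(w,R').
\end{equation}

\emph{(Sufficiency.)} Let $h_k$ attain the infimum on $B_k$, and let $g\in H^\infty$. Apply Lemma \ref{lem:pointwise} to $fg$ and the functions $h_kg$. Since $q>1$, \eqref{eq:FR} and bounded overlap give
\[
\|H^\beta_fg\|_{q,\beta}^q\lesssim\sum_k\int_{B_k}|f-h_k|^q|g|^q\,dv_\beta
\lesssim\sum_k\Big(F_{2\delta}(a_k)\varrho(a_k)^\sigma\sup_{B_k}|g|\Big)^q .
\]
By Proposition \ref{prop:suff} and \eqref{eq:mono},
\[
\pi_r(H^\beta_f)\lesssim\|\{F_{2\delta}(a_k)\}\|_\kappa\lesssim\|\{F_{4\delta}(a_k)\}\|_\kappa .
\]
Apply the first inequality to a $\delta/3$-lattice $\{a_k'\}$. Since $F_{2\delta/3}(a_k')\lesssim F_\delta$ on $B(a_k',\delta/3)$, Lemma \ref{lem:disc} gives $\pi_r(H^\beta_f)\lesssim\|F_\delta\|_{L^\kappa(d\lambda)}$.

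\emph{(Necessity.)} First, $f=H^\beta_f1+P_\beta f\in L^q_{\rm loc}$. Next, $H^\beta_fg_z=g_z(f-h)$, where $h:=P_\beta(fg_z)/g_z$ is holomorphic. Hence $F_R(z)\lesssim\|H^\beta_fg_z\|_{L^q(B(z,R),dv_\beta)}$. Apply Proposition \ref{prop:nec} with $R=\delta$ and with $R=4\delta$.
\end{proof}

\section{Absolutely summing little Hankel operators}\label{sec:little}

Here we follow \cite[Section 7]{FHWZ}, which builds on \cite[Proposition 8.37]{Zh2}, using the two principles above.

\begin{proof}[Proof of Theorem \ref{thm:little}]
Put $F:=\varrho^\gamma|V|$ and $b_k:=\sup_{B(a_k,\delta)}F$. Let $W$ be the holomorphic function given by the integral in the definition of $V$, so that $V\,dv_\beta=W\,dv_{\beta+s}$.

\emph{(Sufficiency.)} Suppose first that $\bb\in\ell^\kappa$. With $R=\delta$ in Proposition \ref{prop:suff}, we have $\|Vg\|_{q,\beta}\lesssim\mathcal N(g)$. Taking $g=1$ shows that $V\in L^1(dv_\beta)$. Expanding the kernel gives the Taylor series
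\[
W(z)=\sum_\nu\frac{z^\nu}{\|z^\nu\|_{2,\beta+s}^2}\int f(w)\bar w^\nu\,dv_\beta(w).
\]
Integrate it against $\bar z^\nu\,dv_{\beta+s}$ over $\{|z|<t\}$ and let $t\uparrow1$. We obtain $\int(V-f)\bar h\,dv_\beta=0$ for all monomials $h$, and then for all $h\in H^\infty$ by bounded pointwise approximation. The choice $h=gK(\cdot,z)$ gives $h^\beta_{\bar f}\,g=\overline{P_\beta(V\bar g)}$ for $g\in H^\infty$. By \eqref{eq:FR}, $\|h^\beta_{\bar f}\,g\|_{q,\beta}\lesssim\mathcal N(g)$. Thus $\pi_r(h^\beta_{\bar f})\lesssim\|\bb\|_\kappa$.

It remains to bound $\bb$. By \eqref{eq:submean} for $W$, we have $b_k\lesssim\int_{B(a_k,2\delta)}F\,d\lambda$. So $\|\bb\|_\kappa\lesssim\|F\|_{L^\kappa(d\lambda)}$ by Lemma \ref{lem:disc}.

For the lattice condition, choose $z_k\in B(a_k,\delta)$ with $F(z_k)\ge b_k/2$. Each $z_k$ is within distance $\delta$ of boundedly many others. Greedy colouring therefore splits $\{z_k\}$ into boundedly many $\delta$-separated families. Each family lies in a maximal $\delta$-separated set, which is a $\delta$-lattice. Hence $\|\bb\|_\kappa$ is at most twice the sum of the $\ell^\kappa$ norms of $F$ on boundedly many $\delta$-lattices.

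\emph{(Necessity.)} By the definitions, $(h^\beta_{\bar f}\,g_z)(z)=\varrho(z)^{s-\sigma}\,\overline{W(z)}$. The function $h^\beta_{\bar f}\,g_z$ is conjugate holomorphic, so \eqref{eq:submean} gives $F(z)\lesssim\|h^\beta_{\bar f}\,g_z\|_{L^q(B(z,\delta),dv_\beta)}$. Proposition \ref{prop:nec} yields both reverse estimates, uniformly over all $\delta$-lattices.
\end{proof}

\end{document}
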